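\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\NK}{N\!K}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title{On the Free Energy and Maximum Fitness in the $\NK$ Model: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $\NK$ model, the fitness of a genome with $N$ loci is a sum of $N$ random components, each depending on $K+1$ consecutive loci. Chen and Tang proved that for Gaussian components and $K/N\to\alpha\in(0,1]$, the free energy and the maximum fitness have the same limits as in the random energy model. Their argument rests on the theory of multi-species and $p$-spin spin glasses. We give a short and self-contained proof. Letting a component depend on fewer loci cannot increase the expected maximum, and a suitable choice of these loci breaks the model into independent blocks. The proof needs only $K\to\infty$, at any rate. Together with Cram\'er's theorem, it also identifies both limits for every component distribution with a finite mean.
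\end{abstract}

\tableofcontents

\section{Introduction}

The $\NK$ model of Kauffman, Levin, and Weinberger \cite{KL87,KW89} assigns a random fitness to each binary genome of length $N$. Every locus contributes one component, whose value depends on the alleles at that locus and at $K$ others. For $K=0$, the loci can be optimized one by one. For $K=N-1$, distinct genomes have independent fitness values, and one recovers Derrida's random energy model (REM) \cite{Derrida81}. Between these extremes, the components compete for the loci they share, and the height of the global maximum is no longer apparent.

For fixed $K$, the maximum was studied by Evans and Steinsaltz \cite{ES02} and by Durrett and Limic \cite{DL03}. For growing $K$, bounds on its expectation were obtained by Kaul and Jacobson \cite{KJ06} and by Chatterjee \cite{Chatterjee08}. The exact limits of the maximum and the free energy were found by Chen and Tang \cite[Theorem 1.1]{CT25} for Gaussian components and $K=\lfloor\alpha(N-1)\rfloor$ with $\alpha\in(0,1]$. Their second moment computation covers $\alpha\geq 3-2\sqrt2$. To reach every $\alpha>0$, they pass through three Gaussian interpolations to a balanced multi-species spin glass, reduce it to the classical $p$-spin model by a theorem of Bates and Sohn \cite{BS25}, apply Talagrand's high temperature result \cite{Talagrand11} and the differentiability of the Parisi formula \cite{Panchenko08}, and send $p\to\infty$. We know of no other proof. In this paper, we derive their theorem from Jensen's inequality and an estimate for the maximum of independent random variables. No interpolation, second moment, or concentration inequality is used.

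\subsection{Model Setup and Main Results}

Let $0\leq K\leq N-1$ and $\Sigma_N=\{-1,+1\}^N$. The loci $0,\ldots,N-1$ are understood modulo $N$, and $\sigma_V$ denotes the restriction of $\sigma\in\Sigma_N$ to a set of loci $V$. By a {\it table} on $V$, we mean a family of i.i.d.\ standard Gaussian random variables indexed by $\{-1,+1\}^V$. A table on the empty set is a single such variable. Let $X_0,\ldots,X_{N-1}$ be independent tables on the windows $W_i=\{i,i+1,\ldots,i+K\}$. The fitness of $\sigma$ is
\[
H_{N,K}(\sigma)=\sum_{i=0}^{N-1}X_i(\sigma_{W_i}).
\]
For $\beta>0$, write $Z_{N,K}(\beta)=\sum_{\sigma\in\Sigma_N}e^{\beta H_{N,K}(\sigma)}$, and define the free energy and the maximum fitness by
\[
F_{N,K}(\beta)=\frac1N\ln Z_{N,K}(\beta)\quad\mbox{and}\quad M_{N,K}=\frac1N\max_{\sigma\in\Sigma_N}H_{N,K}(\sigma).
\]
Comparing $Z_{N,K}(\beta)$ with the largest of its $2^N$ terms gives
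\begin{equation}\label{eq:sandwich}
\frac{F_{N,K}(\beta)-\ln2}{\beta}\leq M_{N,K}\leq\frac{F_{N,K}(\beta)}{\beta}.
\end{equation}

\subsubsection{Free Energy and Maximum Fitness}

Set $\beta_c=\sqrt{2\ln2}$. The theorem of Chen and Tang is the case $K=\lfloor\alpha(N-1)\rfloor$, $\alpha\in(0,1]$, of our first result.

\begin{theorem}\label{thm:main}
Let $K=K(N)\leq N-1$ tend to infinity with $N$. Then
\[
\lim_{N\to\infty}\e F_{N,K}(\beta)=F(\beta):=
\begin{cases}
\ln2+\dfrac{\beta^2}{2},&0<\beta<\beta_c,\\[2mm]
\beta\beta_c,&\beta\geq\beta_c,
\end{cases}
\]
and $\lim_{N\to\infty}\e M_{N,K}=\beta_c$.
\end{theorem}

The idea is as follows. If $2m\leq K+1$, any $m$ consecutive windows have a block of $m$ loci in common. We let these $m$ components depend on that block only, which cannot increase the expected maximum. Doing so around the ring produces independent REMs on disjoint blocks. Each has $m$ loci and $m$ components, the same ratio as in the whole genome, so nothing is lost as $m\to\infty$. For the free energy, we optimize over a fraction of each block and let the other loci supply the entropy.

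\begin{remark}\rm
The closest precursor of this argument is due to Chatterjee \cite{Chatterjee08}, who compared the model with the case $K=0$ by Slepian's lemma to get $\e M_{N,K}\geq1/\sqrt\pi$. This corresponds to blocks of length one. The principle that larger windows give a larger maximum also appears, as monotonicity in $K$, in \cite{ES02} and \cite[Lemma 6.1]{CT25}. Landscapes made of independent blocks were introduced by Perelson and Macken \cite{PM95}; see \cite{HSFK18} for a comparison of their local maxima with those of the $\NK$ model. What we add is the observation that comparison with a block landscape is asymptotically sharp at every temperature.
\end{remark}

\subsubsection{General Fitness Distributions}

The comparison does not use the Gaussian law, and this leads to our second result.

\begin{theorem}\label{thm:general}
Suppose that the table entries are instead i.i.d.\ copies of a random variable $X$ with $\e|X|<\infty$. For $\lambda>0$, set
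\[
\psi(\lambda)=\frac{\ln2+\ln\e e^{\lambda X}}{\lambda}\in(-\infty,\infty].
\]
If $K=K(N)\leq N-1$ tends to infinity with $N$, then for every $\beta>0$,
\[
\lim_{N\to\infty}\e F_{N,K}(\beta)=\beta\inf_{0<\lambda\leq\beta}\psi(\lambda)
\quad\mbox{and}\quad
\lim_{N\to\infty}\e M_{N,K}=\inf_{\lambda>0}\psi(\lambda).
\]
\end{theorem}

\begin{remark}\rm
The second and third open problems in \cite[Section 1.2]{CT25} concern the regime $K\to\infty$ with $K/N\to0$ and non-Gaussian components. Theorems \ref{thm:main} and \ref{thm:general} settle them as far as the free energy and the maximum fitness are concerned. We do not treat the results and questions in \cite{CT25} on multiple peaks, overlaps, and evolutionary paths.
\end{remark}

\subsection{Open Problems}

Our argument leaves two natural questions unanswered.

\begin{enumerate}
\item The blocks exist because nearby windows have many loci in common. For which other choices of the sets $W_i$ does Theorem \ref{thm:main} hold?
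\item What is the exact order of $\beta_c-\e M_{N,K}$ in the Gaussian model, and how does it depend on the relative size of $K$ and $N$?
\end{enumerate}

\subsection{Structure of the Paper}

Section \ref{sec:block} proves a lower bound for the free energy at finite $N$ by comparison with independent blocks. Section \ref{sec:limit} passes to the limit and completes the proof of Theorem \ref{thm:main}. Neither section relies on any of the works cited above. Theorem \ref{thm:general} is proved in Section \ref{sec:general}.

\section{Block Comparison}\label{sec:block}

We first show that shrinking the windows cannot increase the expected maximum. For Gaussian tables this follows from Slepian's lemma, but the direct argument is short and applies to any integrable law.

\begin{lemma}\label{lem:shrink}
Let $Y_0,\ldots,Y_{N-1}$ be independent tables on sets $V_i\subseteq W_i$. For every nonempty $S\subseteq\Sigma_N$,
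\[
\e\max_{\sigma\in S}\sum_{i=0}^{N-1}X_i(\sigma_{W_i})\geq\e\max_{\sigma\in S}\sum_{i=0}^{N-1}Y_i(\sigma_{V_i}).
\]
\end{lemma}

\begin{proof}
Take the $Y_i$ independent of the $X_i$, and replace the tables one at a time. At the step where $X_i$ is replaced by $Y_i$, condition on all other tables and let $A(\sigma)$ be the sum of the other $N-1$ terms. For each $\tau\in\{\sigma_{V_i}:\sigma\in S\}$, choose a maximizer $\sigma^\tau$ of $A$ over $\{\sigma\in S:\sigma_{V_i}=\tau\}$. The genomes $\sigma^\tau$ have distinct restrictions to $V_i$, hence to $W_i$. Thus $(X_i(\sigma^\tau_{W_i}))_\tau$ is an i.i.d.\ family with the same law as $(Y_i(\tau))_\tau$. Writing $\e_i$ for the conditional expectation, we get
\begin{align*}
\e_i\max_{\sigma\in S}\bigl(A(\sigma)+X_i(\sigma_{W_i})\bigr)
&\geq\e_i\max_{\tau}\bigl(A(\sigma^\tau)+X_i(\sigma^\tau_{W_i})\bigr)\\
&=\e_i\max_{\tau}\bigl(A(\sigma^\tau)+Y_i(\tau)\bigr)\\
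&=\e_i\max_{\sigma\in S}\bigl(A(\sigma)+Y_i(\sigma_{V_i})\bigr).
\end{align*}
So none of the $N$ replacements increases the expected maximum.
\end{proof}

Let $T_m$ be a sum of $m$ independent table entries, and let $a(m,r)$ be the expected maximum of $2^r$ independent copies of $T_m$.

\begin{proposition}\label{prop:block}
Let $1\leq r\leq m\leq(K+1)/2$ be integers and $n=\lfloor N/m\rfloor$. For every $\beta>0$,
\[
\e\ln Z_{N,K}(\beta)\geq(N-nr)\ln2+\beta n\,a(m,r).
\]
\end{proposition}

\begin{proof}
For $1\leq j\leq n$, define a group of components and a block of loci by
\[
I_j=\{(j-1)m,\ldots,jm-1\}\quad\mbox{and}\quad B_j=\{jm,\ldots,jm+r-1\}.
\]
The blocks are disjoint modulo $N$, since they are disjoint subsets of an interval of $nm\leq N$ integers. Also, $B_j\subseteq W_i$ for all $i\in I_j$, since $m+r-1\leq K$. Take $V_i=B_j$ for $i\in I_j$ and $V_i=\emptyset$ for $nm\leq i<N$.

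Partition $\Sigma_N$ into $L=2^{N-nr}$ subcubes $S_1,\ldots,S_L$ according to the alleles outside the blocks. On each subcube, the restrictions $\sigma_{B_1},\ldots,\sigma_{B_n}$ vary freely and can be optimized separately. The terms with $V_i=\emptyset$ do not depend on $\sigma$ and have mean zero. Hence Lemma \ref{lem:shrink} gives, for every $l$,
\[
\e\max_{\sigma\in S_l}H_{N,K}(\sigma)\geq\sum_{j=1}^n\e\max_{\tau\in\{-1,+1\}^{B_j}}\sum_{i\in I_j}Y_i(\tau)=n\,a(m,r).
\]
Keeping only one fittest genome from each subcube and using Jensen's inequality,
\[
\ln Z_{N,K}(\beta)\geq\ln\sum_{l=1}^L\exp\Bigl(\beta\max_{\sigma\in S_l}H_{N,K}(\sigma)\Bigr)\geq\ln L+\frac{\beta}{L}\sum_{l=1}^L\max_{\sigma\in S_l}H_{N,K}(\sigma).
\]
Taking expectations finishes the proof.
\end{proof}

\section{Limiting Free Energy and Maximum Fitness}\label{sec:limit}

From now on, $K\to\infty$ as $N\to\infty$. We first turn Proposition \ref{prop:block} into a criterion that involves only the tail of $T_m$.

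\subsection{A Preliminary Estimate}

\begin{lemma}\label{lem:tail}
Suppose that $x\in(0,1]$ and $s\in\mathbb{R}$ satisfy
\begin{equation}\label{eq:tail}
\lim_{m\to\infty}2^{xm}\,\p(T_m\geq sm)=\infty.
\end{equation}
Then for every $\beta>0$,
\[
\liminf_{N\to\infty}\e F_{N,K}(\beta)\geq(1-x)\ln2+\beta s.
\]
\end{lemma}

\begin{proof}
Fix $m$ and let $r=\lceil xm\rceil$. Proposition \ref{prop:block} applies for all large $N$, and $n/N\to1/m$. Thus
\begin{equation}\label{eq:fixedm}
\liminf_{N\to\infty}\e F_{N,K}(\beta)\geq\Bigl(1-\frac rm\Bigr)\ln2+\beta\,\frac{a(m,r)}{m}.
\end{equation}
Let $T^*$ be the maximum of $2^r$ independent copies of $T_m$, the first of which is $T_m$ itself. Then $T^*\geq sm\,I(T^*\geq sm)-|T_m|$, so
\[
\frac{a(m,r)}{m}\geq s\,\p(T^*\geq sm)-\frac{\e|T_m|}{m}.
\]
As $m\to\infty$, the last term vanishes by the law of large numbers in $L^1$, while \eqref{eq:tail} gives
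\[
\p(T^*<sm)\leq\exp\bigl(-2^r\p(T_m\geq sm)\bigr)\to0.
\]
Letting $m\to\infty$ in \eqref{eq:fixedm} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\beta>0$ and let $\lambda=\min(\beta,\beta_c)$. The upper bound is the standard one for the REM. Since $\lambda\leq\beta$, we have $Z_{N,K}(\beta)\leq Z_{N,K}(\lambda)^{\beta/\lambda}$, and Jensen's inequality yields
\begin{equation}\label{eq:upper}
\e F_{N,K}(\beta)\leq\frac{\beta}{\lambda N}\ln\e Z_{N,K}(\lambda).
\end{equation}
The right-hand side equals $(\beta/\lambda)(\ln2+\lambda^2/2)=F(\beta)$.

For the lower bound, take $x=\lambda^2/\beta_c^2\in(0,1]$, so that $2^{xm}=e^{\lambda^2m/2}$. For $0<s<\lambda$, integrating the standard Gaussian density over $[s\sqrt m,s\sqrt m+1]$ gives
\[
\p(T_m\geq sm)\geq\frac{1}{\sqrt{2\pi}}\,e^{-(s\sqrt m+1)^2/2},
\]
so \eqref{eq:tail} holds. Applying Lemma \ref{lem:tail} and letting $s\uparrow\lambda$,
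\[
\liminf_{N\to\infty}\e F_{N,K}(\beta)\geq\ln2-\frac{\lambda^2}{2}+\beta\lambda=F(\beta).
\]
Finally, take expectations in \eqref{eq:sandwich}, and let $N\to\infty$ and then $\beta\to\infty$. This gives $\e M_{N,K}\to\beta_c$.\qed

\section{General Fitness Distributions}\label{sec:general}

This section proves Theorem \ref{thm:general}. Adding a constant to $X$ shifts $\psi$, $M_{N,K}$, and $F_{N,K}(\beta)/\beta$ by that constant, so we may assume $\e X=0$. Lemma \ref{lem:shrink}, Proposition \ref{prop:block}, and Lemma \ref{lem:tail} remain valid, because their proofs used only that the entries are i.i.d., integrable, and centered. Write $\Lambda(\lambda)=\ln\e e^{\lambda X}$. In place of the Gaussian tail estimate, we use Cram\'er's theorem in the following form, which requires no moment assumption; see \cite{CP11}.

\begin{lemma}[Cram\'er]\label{lem:cramer}
For every $s\in\mathbb{R}$,
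\[
\lim_{m\to\infty}\frac1m\ln\p(T_m\geq sm)=\inf_{\lambda\geq0}\bigl(\Lambda(\lambda)-\lambda s\bigr).
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
Inequality \eqref{eq:upper} holds for every $0<\lambda\leq\beta$, and its right-hand side is now $\beta\psi(\lambda)$. This is the upper bound.

For the lower bound, fix a real number $u<\inf_{0<\lambda\leq\beta}\psi(\lambda)$. Then the sets
\[
\{(\lambda,u\lambda-\ln2):0\leq\lambda\leq\beta\}\quad\mbox{and}\quad\{(\lambda,y)\in\mathbb{R}^2:\lambda\geq0,\ y\geq\Lambda(\lambda)\}
\]
are disjoint. The first is a compact segment. The second is convex by H\"older's inequality and closed by Fatou's lemma. Hence a line separates them strictly. Since the sets contain $(0,-\ln2)$ and $(0,0)$ respectively, this line has the form $y=s\lambda-c$ with $0<c<\ln2$, and the segment lies below it. Therefore
\[
s\beta-c>u\beta-\ln2\quad\mbox{and}\quad\Lambda(\lambda)-\lambda s>-c\ \ \mbox{for all }\lambda\geq0.
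\]
By the second inequality and Lemma \ref{lem:cramer}, condition \eqref{eq:tail} holds for every $x\in(c/\ln2,1]$. Applying Lemma \ref{lem:tail}, letting $x\downarrow c/\ln2$, and using the first inequality,
\[
\liminf_{N\to\infty}\e F_{N,K}(\beta)\geq\ln2-c+\beta s>\beta u.
\]
As $u$ was arbitrary, the free energy has the stated limit. The limit of $\e M_{N,K}$ again follows from \eqref{eq:sandwich} by letting $N\to\infty$ and then $\beta\to\infty$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{BS25}
{\sc Bates, E., and Sohn, Y.}
\newblock Balanced multi-species spin glasses.
\newblock {\em arXiv preprint arXiv:2507.06522\/} (2025).

\bibitem{CP11}
{\sc Cerf, R., and Petit, P.}
\newblock A short proof of Cram\'er's theorem in $\mathbb{R}$.
\newblock {\em The American Mathematical Monthly 118}, 10 (2011), 925--931.

\bibitem{Chatterjee08}
{\sc Chatterjee, S.}
\newblock Chaos, concentration, and multiple valleys.
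\newblock {\em arXiv preprint arXiv:0810.4221\/} (2008).

\bibitem{CT25}
{\sc Chen, W.-K., and Tang, S.}
\newblock On the fitness landscape in the $\NK$ model.
\newblock {\em arXiv preprint arXiv:2508.12464\/} (2025).

\bibitem{Derrida81}
{\sc Derrida, B.}
\newblock Random-energy model: An exactly solvable model of disordered systems.
\newblock {\em Physical Review B 24\/} (1981), 2613--2626.

\bibitem{DL03}
{\sc Durrett, R., and Limic, V.}
\newblock Rigorous results for the $\NK$ model.
\newblock {\em The Annals of Probability 31}, 4 (2003), 1713--1753.

\bibitem{ES02}
{\sc Evans, S.~N., and Steinsaltz, D.}
\newblock Estimating some features of $\NK$ fitness landscapes.
\newblock {\em The Annals of Applied Probability 12}, 4 (2002), 1299--1321.

\bibitem{HSFK18}
{\sc Hwang, S., Schmiegelt, B., Ferretti, L., and Krug, J.}
\newblock Universality classes of interaction structures for $\NK$ fitness landscapes.
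\newblock {\em Journal of Statistical Physics 172\/} (2018), 226--278.

\bibitem{KL87}
{\sc Kauffman, S., and Levin, S.}
\newblock Towards a general theory of adaptive walks on rugged landscapes.
\newblock {\em Journal of Theoretical Biology 128}, 1 (1987), 11--45.

\bibitem{KW89}
{\sc Kauffman, S.~A., and Weinberger, E.~D.}
\newblock The $\NK$ model of rugged fitness landscapes and its application to maturation of the immune response.
\newblock {\em Journal of Theoretical Biology 141}, 2 (1989), 211--245.

\bibitem{KJ06}
{\sc Kaul, H., and Jacobson, S.~H.}
\newblock New global optima results for the Kauffman $\NK$ model: handling dependency.
\newblock {\em Mathematical Programming 108\/} (2006), 475--494.

\bibitem{Panchenko08}
{\sc Panchenko, D.}
\newblock On differentiability of the Parisi formula.
\newblock {\em Electronic Communications in Probability 13\/} (2008), 241--247.

\bibitem{PM95}
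{\sc Perelson, A.~S., and Macken, C.~A.}
\newblock Protein evolution on partially correlated landscapes.
\newblock {\em Proceedings of the National Academy of Sciences 92\/} (1995), 9657--9661.

\bibitem{Talagrand11}
{\sc Talagrand, M.}
\newblock {\em Mean Field Models for Spin Glasses. Volume II: Advanced Replica-Symmetry and Low Temperature}.
\newblock Springer, 2011.

\end{thebibliography}
\end{document}
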